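# The homotopy sequence of Nori's fundamental group scheme: removing the base change condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a proper base, the known criteria for exactness of the homotopy sequence of Nori's fundamental group scheme ask that certain direct images satisfy base change and be essentially finite. We prove that over a curve the first condition can be deleted, that over a surface it cannot, and that over a normal projective base the second is the vanishing of a degree. We also show that base change alone does not imply exactness, even for smooth projective families. This disproves a criterion stated by Esnault, Hai and Viehweg. Finally, we give a one-condition criterion over any normal base, settle the case of integral affine bases, and determine which complete families of curves and of abelian varieties have an exact homotopy sequence after every proper base change.

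## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Schemes are of finite type over $k$, and points are closed unless we say otherwise. Write $\pi$ for Nori's fundamental group scheme. It commutes with separable algebraic field extensions [N1, Ch. II, Prop. 5], so exactness over a perfect field can be tested over its algebraic closure.

A *fibration* is a proper flat morphism $f:X\to S$ with geometrically reduced and geometrically connected fibres, where $S$ is reduced and connected. We say that $f$ is *exact at* $s\in S$ if

$$\pi(X_s,x)\longrightarrow\pi(X,x)\longrightarrow\pi(S,s)\longrightarrow 1$$

is exact. This does not depend on $x\in X_s$ (see §2).

A torsor $P\to X$ under a finite group scheme $G$ is *saturated* if it has no reduction to a proper subgroup scheme. Let $\mathcal A_P$ be the direct image of $\mathcal O_P$ on $X$. A vector bundle $V$ on $X$ *satisfies base change at* $s$ if $f_*V\otimes k(s)\to H^0(X_s,V)$ is surjective. Consider two conditions, the second for proper $S$.

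- **(BC$_s$)** $\mathcal A_P$ satisfies base change at $s$ for every saturated $P$.
- **(EF)** $f_*\mathcal A_P$ is essentially finite for every saturated $P$.

### Previous results

The analogous sequence of étale fundamental groups is always exact [SGA1, X.1.4]. Mehta and Subramanian [MSu] proved exactness for $\pi$ when $X=Y\times S$ with $Y$ and $S$ proper.

Esnault, Hai and Viehweg [EHV] gave an example where exactness fails at a special point. They also stated that, for $S$ irreducible with $H^0(S,\mathcal O_S)=k$, exactness at $s$ is equivalent to base change near $s$ [EHV, Theorem 1.1]. Zhang found a gap in the proof, without deciding whether the statement is true. For irreducible $S$ he proved the following [Zh, Theorems 2.1 and 3.1].

- $f$ is exact at $s$ if and only if (BC$_s$) holds and the image of $\pi(X_s,x)$ in every finite quotient of $\pi(X,x)$ is normal.
- If $S$ is proper, $f$ is exact at $s$ if and only if (BC$_s$) and (EF) both hold.

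He also showed that the Künneth formula fails for $Y\times\mathbb A^1$ when $Y$ is smooth and proper and Frobenius is not injective on $H^1(Y,\mathcal O_Y)$ [Zh, §4].

Li and Tian [LT, Theorem 1.1] extended the criterion for proper bases to arbitrary fields and to other Tannakian categories of bundles. Their criterion retains both conditions. Codorniu Cofré [Co] studied fibrations over abelian varieties by means of Zhang's criteria.

### New results

Throughout, $f:X\to S$ is a fibration.

**Theorem A.**

1. *Let $S$ be a proper curve, possibly singular or reducible. Then $f$ is exact at every point if and only if* (EF) *holds. In particular,* (EF) *implies* (BC$_s$) *for all $s$. If $S$ is irreducible, exactness at one point implies exactness at every point.*
2. *Let $S$ be normal, projective and of positive dimension, with a fixed polarization. Then $\deg f_*V\le 0$ for every essentially finite $V$. Condition* (EF) *holds if and only if $\deg f_*\mathcal A_P=0$ for every saturated $P$.*
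3. *There is a fibration over a smooth projective surface which satisfies* (EF) *and is exact at some points but not at others.*

Thus over a smooth projective curve, exactness at any given point is equivalent to the single condition $\deg f_*\mathcal A_P=0$ for all saturated $P$. The other hypothesis of Zhang's theorem cannot be deleted.

**Theorem B.** *For every $k$ there is an abelian scheme $f:X\to S$ of relative dimension $2$ over a smooth projective curve with the following properties. At every point of a dense open subset of $S$, all essentially finite bundles on $X$ satisfy base change. Yet $f$ is exact at no point. Hence* [EHV, Theorem 1.1] *is false.*

The next two theorems do not assume that $S$ is proper. The first replaces base change and normality of the image by one condition.

**Theorem C.** *Let $S$ be normal. Then $f$ is exact at $s$ if and only if the following holds for every saturated $G$-torsor $P$ and every subgroup scheme $H\subset G$: if $P|_{X_s}$ reduces to $H$, then $P|_{X_t}$ reduces to $H$ for a Zariski dense set of points $t$.*

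**Theorem D.** *Let $S$ be integral and carry a nonconstant regular function. The following are equivalent.*

1. *$f$ is exact at some point.*
2. *$f$ is exact at every point.*
3. *The kernel of $\pi(X)\to\pi(S)$ is pro-étale.*
4. *The image of $\pi(X_t)\to\pi(X)$ is pro-étale for a Zariski dense set of points $t$.*

*In particular, for $Y$ proper, reduced and connected, $\pi(Y\times S)\to\pi(Y)\times\pi(S)$ is an isomorphism if and only if $\pi(Y)$ is pro-étale.*

For proper $S$, call $f$ *stably exact* if $f_T:X_T\to T$ is exact at every point, for every morphism $T\to S$ with $T$ proper, reduced and connected.

**Theorem E.** *Let $S$ be proper, of any dimension and possibly reducible.*

1. *$f$ is stably exact if and only if $\deg (f_C)_*V=0$ for every morphism $C\to S$ from a smooth connected projective curve and every essentially finite $V$ on $X_C$.*
2. *If all closed fibres are Frobenius split, then $f$ is stably exact.*
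3. *An abelian scheme $f$ is stably exact if and only if its fibres have constant $p$-rank and $(R^1f_*\mathcal O_X)^\vee$ is nef.*
4. *A smooth family of curves of genus at least $2$ is stably exact if and only if all its closed fibres are isomorphic.*

## 2. Preliminaries

"Subgroup" means closed subgroup scheme, and "conjugate" means conjugate under the finite group $G(k)$. We write $F$ for the absolute Frobenius. A *finite cover* of a smooth projective curve is a finite surjective morphism, possibly inseparable, from a smooth connected projective curve.

### Cohomology and base change

The scheme $X$ is reduced and connected. We have $f_*\mathcal O_X=\mathcal O_S$ after any base change [EGA III, 7.8.6–7.8.8], and hence $f_*f^*M=M$ for coherent $M$.

Let $V$ be a vector bundle on $X$. Locally on $S$ there is a map of vector bundles $\mathcal E^0\to\mathcal E^1$ whose kernel computes $f_*V$ after any base change [Mu, §5]. So $t\mapsto h^0(X_t,V)$ is upper semicontinuous. Since $S$ is reduced, $V$ satisfies base change at $s$ if and only if this function is constant near $s$. In that case $f_*V$ is locally free near $s$ and commutes there with arbitrary base change.

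### Torsors

We use the following facts from [N1]. Let $Y$ be reduced and connected. Pointed $G$-torsors $(P,q)$ over $(Y,y)$ correspond to homomorphisms $\pi(Y,y)\to G$. The image is the smallest subgroup to which $P$ has a reduction containing $q$. In particular, every torsor is induced from a saturated one.

A representation $W$ of $G$ gives a vector bundle $W_P$, whose pullback to $P$ is $W\otimes\mathcal O_P$. We call such bundles *essentially finite*. The regular representation gives $k[G]_P=\mathcal A_P$.

If $Y$ is proper, this agrees with Nori's notion, and $\operatorname{Rep}\pi(Y,y)\to\operatorname{Vect}(Y)$ is exact and fully faithful. Morphisms of essentially finite bundles then have constant rank, with essentially finite kernels and cokernels. Moreover, for $V$ essentially finite, $H^0(Y,V)\otimes\mathcal O_Y\to V$ is the inclusion of a subbundle.

### Monodromy of the fibres

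Let $P$ be a $G$-torsor on $X$, and let $q\in P(k)$ lie over $x\in X_t$. Let $H_q\subset G$ be the image of $\pi(X_t,x)$. Any reduction of $P|_{X_t}$ has a $G(k)$-translate containing $q$. Hence the conjugacy class of $H_q$ depends only on $t$, and we write $H_t$ for any member of it. Evaluation at $q$ gives

$$H^0(X_t,W_P)=W^{H_q},\qquad h^0(X_t,\mathcal A_P)=[G:H_t].\tag{2.1}$$

So the order $|H_t|$ is lower semicontinuous in $t$.

Since $f_*\mathcal O_X=\mathcal O_S$, reductions of a torsor pulled back from $S$ descend to $S$. Thus $\pi(X)\to\pi(S)$ is surjective.

For saturated $P$, let $K=K_P\subset G$ be the image of $\ker(\pi(X)\to\pi(S))$. It is the smallest normal subgroup such that $P/K$ is pulled back from $S$, so it is independent of base points. We have $H_t\subset K$ for all $t$. A subgroup of a profinite group scheme is determined by its images in the finite quotients. Therefore

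$$f\text{ is exact at }s\iff H_s=K_P\text{ for every saturated }P.\tag{2.2}$$

In particular, *if $f$ is exact at every point, then $h^0(X_t,V)$ is constant for every essentially finite $V$.*

Grothendieck's exact sequence, applied to the étale torsor $P/G^0$, gives

$$H_q(k)=K(k)\quad\text{for all }q.\tag{2.3}$$

Call $f$ *generically exact* if, for each saturated $P$, we have $H_t=K_P$ on a dense open subset of $S$, which may depend on $P$. By semicontinuity, if $S$ is irreducible and $f$ is exact at one point, then $f$ is generically exact.

### Extensions

The next lemma is standard (compare [N1, Ch. IV] and [Am]).

**Lemma 2.1.** *Let $Y$ be proper, reduced and connected. A bundle $V$ on $Y$ is essentially finite if and only if some $F^{e*}V$ becomes trivial on a finite étale cover. Extensions of essentially finite bundles are essentially finite.*

*Proof.* We have $F^{e*}(W_P)=(W^{(e)})_P$, where $W^{(e)}$ is obtained by raising the matrix coefficients of $W$ to the power $p^e$. For large $e$, the group $G^0$ acts trivially on $W^{(e)}$. So $F^{e*}(W_P)$ is trivial on $P/G^0$.

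Conversely, suppose that $F^{e*}V$ is trivial on an étale cover $Y'$, which we may take connected and Galois. Since $H^0(Y',\mathcal O)=k$, the frame bundle of $F^{e*}V$ reduces to a finite subgroup $\Gamma\subset GL_n(k)$. This frame bundle is induced from that of $V$ by the isogeny $\Phi:(a_{ij})\mapsto(a_{ij}^{p^e})$ of $GL_n$. So the frame bundle of $V$ reduces to the finite group scheme $\Phi^{-1}(\Gamma)$.

For the last assertion, it now suffices to kill classes in $H^1(Y',\mathcal O)$ by Frobenius and étale covers. This space is the direct sum of a part on which Frobenius is nilpotent and a part spanned by Frobenius-fixed classes. The fixed classes come from $H^1_{\text{ét}}(Y',\mathbb Z/p)$, so they vanish on an étale cover. ∎

## 3. Constant monodromy is normal

Subgroups of a finite group scheme can move in families; see Beilinson's example in [EHV, §4.1]. We show that when the groups $H_t$ do not move, they equal $K$.

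**Lemma 3.1.** *Let $S$ be normal, $U\subset S$ dense and open, and $Z\to X$ finite. Then every section of $Z$ over $X_U$ extends to $X$.*

*Proof.* Let $\operatorname{Spec}B\subset X$ be an affine open lying over an affine open $\operatorname{Spec}A\subset S$. By flatness, $B\subset B\otimes_A\operatorname{Frac}A$. It suffices to show that $B$ is integrally closed in this ring.

Let $\mathfrak p\subset A$ have height one, and let $\tau$ be a uniformizer of $A_{\mathfrak p}$. Suppose that $b'/\tau^n$ is integral over $B_{\mathfrak p}$, with $b'\in B_{\mathfrak p}$ and $n\ge1$. Then a power of $b'$ lies in $\tau B_{\mathfrak p}$. The fibre ring $B_{\mathfrak p}/\tau B_{\mathfrak p}$ is reduced, so $b'\in\tau B_{\mathfrak p}$. By induction on $n$, we get $b'/\tau^n\in B_{\mathfrak p}$.

Now let $b/a$ be integral over $B$, with $b\in B$ and $0\ne a\in A$. Then $b\in aB_{\mathfrak p}$ for each of the finitely many height one primes $\mathfrak p$ containing $a$. By normality, $A/aA\to\bigoplus_{\mathfrak p} A_{\mathfrak p}/aA_{\mathfrak p}$ is injective. It stays injective after tensoring with $B$, so $b\in aB$. ∎

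Let $U\subset S$ be open, and let $E$ be a vector bundle of rank $r$ on $U$ such that $f^*E$ is a subbundle of $W_P|_{X_U}$. Pulling back to $P_U$ gives a $G$-stable subbundle of $W\otimes\mathcal O_{P_U}$. It defines a $G$-equivariant *Gauss map*

$$\gamma:P_U\longrightarrow\operatorname{Gr}(r,W).$$

The pullback of the Plücker line bundle under $\gamma$ is the pullback of $\det E^\vee$.

**Proposition 3.2.** *Let $P$ be a saturated $G$-torsor and $H\subset G$ a subgroup. Let $\Sigma$ be the set of points $t$ such that $H_t$ is conjugate to $H$. Assume that either*

- *(a) $S$ is normal and $\Sigma$ is dense, or*
- *(b) $\Sigma$ contains every point of $S$.*

*Then $H=K_P$.*

*Proof.* Put $W=k[G]$ and $r=[G:H]$. Choose a dense open $U$ on which $h^0(X_t,\mathcal A_P)=r$, with $U=S$ in case (b). Over $U$, the sheaf $f^*f_*\mathcal A_P$ is a subbundle of $\mathcal A_P$. By (2.1), its Gauss map satisfies $\gamma(q)=W^{H_q}$.

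Let $G'\subset G$ be the scheme-theoretic stabilizer of the point $W^H\in\operatorname{Gr}(r,W)$. The orbit $O\cong G/G'$ is a closed subscheme of the Grassmannian. The $G$-stable closed subscheme $\gamma^{-1}(O)\subset P_U$ descends to a closed subscheme of $X_U$. The latter contains every point of $X_t$ for $t\in\Sigma\cap U$. These points are dense because $f$ is open. Since $X_U$ is reduced, this closed subscheme is all of $X_U$.

Thus $\gamma$ factors through $G/G'$, even if $P$ is nonreduced. This gives a section of $P/G'$ over $X_U$. In case (a) it extends to $X$ by Lemma 3.1. In both cases saturation forces $G'=G$.

So $W^H$ is a subrepresentation of $W$. Let $N$ be the kernel of the action of $G$ on it. Then $H\subset N$. Also $W^H\subset W^N$, which gives $[G:H]\le[G:N]$. Hence $H=N$ is normal.

Put $\mathcal B=\mathcal A_{P/H}$, a bundle of rank $r$. We have $h^0(X_t,\mathcal B)\le r$ for all $t$, with equality on $\Sigma$. By semicontinuity equality holds everywhere, so $f^*f_*\mathcal B\cong\mathcal B$. The $G/H$-scheme $\operatorname{Spec}_S f_*\mathcal B$ therefore pulls back to $P/H$. It is a torsor by faithfully flat descent. Thus $K\subset H$. The reverse inclusion holds because $H_t\subset K$. ∎

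**Proof of Theorem C.** Suppose that $f$ is exact at $s$ and that $P|_{X_s}$ reduces to $H$. Then $H$ contains a conjugate of $H_s=K$, which is $K$ itself. So $H$ contains every $H_t$, and $P$ reduces to $H$ on every closed fibre.

Conversely, apply the condition to $H=H_s$. For a dense set of $t$, the group $H_t$ is conjugate to a subgroup of $H$. For $t$ near $s$, we have $|H_t|\ge|H|$. Since $S$ is irreducible, Proposition 3.2(a) applies and gives $H_s=K$. ∎

**Proof of Theorem D.** The implications (2)⇒(1) and (3)⇒(4) are clear.

*(4)⇒(2).* Let $P$ be saturated. By (2.3), $K_{\rm red}\subset H_t$ for all $t$, and by hypothesis equality holds on a dense set. The locus where $|H_t|>|K_{\rm red}|$ is open, hence empty. Proposition 3.2(b) gives $H_t=K$ for all $t$.

*(1)⇒(3).* Here $f$ is generically exact. Let $\varphi$ be a nonconstant function on $S$, and suppose that $K=K_P$ is not étale for some saturated $G$-torsor $P$.

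Let $W=k[G/G_{\rm red}]^\vee$, and let $w\in W$ be evaluation at the base point. The stabilizer of $w$ is $G_{\rm red}$, and its orbit is supported at $w$. Hence the cocycle $c(g)=gw-w$ takes values in some Frobenius kernel $W_e$ of the vector group $W$. Since $K\not\subset G_{\rm red}$, we have $c|_K\neq0$.

Put $\widetilde G=W_e\rtimes G$, a finite group scheme. Consider the homomorphism of $S$-group schemes

$$\rho:G_S\to\widetilde G_S,\qquad g\mapsto(\varphi\cdot c(g),\,g).$$

Let $\widetilde P$ be the $\widetilde G$-torsor on $X$ induced from $P$ by $\rho$. For general $t$, its monodromy group on $X_t$ is $\rho_t(K)$, the graph of $\varphi(t)\,c|_K$. Distinct values of $\varphi(t)$ give distinct subgroups. So infinitely many conjugacy classes occur over every nonempty open subset of $S$.

On the other hand, apply generic exactness to a saturated reduction of $\widetilde P$. It shows that a single conjugacy class occurs over a dense open subset. This is a contradiction.

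Finally, $\pi(Y)\to\pi(Y\times S)$ has a retraction. So its image is isomorphic to $\pi(Y)$, and the Künneth formula is equivalent to exactness for $Y\times S\to S$. This gives the last assertion. ∎

For example, the Künneth formula fails for $Y\times\mathbb A^1$ for every elliptic curve $Y$, including the ordinary ones, because $\pi(Y)$ has the nonreduced quotient $Y[p]$.

## 4. Proper bases

In this section $S$ is proper. A coherent sheaf on $S$ is *torsion-free* if local nonzerodivisors act injectively on it. The use of torsion-freeness in the next proof follows [EHV, §3] and [Zh, §3].

**Lemma 4.1.** *Condition* (EF) *holds if and only if $f$ is generically exact. In that case, let $V=W_P$ with $P$ saturated. Then $f_*V$ is essentially finite of rank $\dim W^K$, and*

$$f_*(V\otimes f^*J)=f_*V\otimes J$$

*for every torsion-free coherent sheaf $J$.*

*Proof.* Suppose that $f$ is generically exact. Since $P/K$ comes from $S$, we have $(W^K)_P=f^*E$ with $E$ essentially finite. We obtain an exact sequence

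$$0\to E\otimes J\to f_*(V\otimes f^*J)\to f_*\big((W/W^K)_P\otimes f^*J\big).$$

The last sheaf is torsion-free because $f$ is flat. By (2.1), the map $E\otimes J\to f_*(V\otimes f^*J)$ is an isomorphism on a dense open set where $H_t=K$ and $J$ is locally free. Its cokernel is thus both torsion and torsion-free, hence zero. Taking $J=\mathcal O_S$ gives $E=f_*V$. This proves (EF) and the other assertions.

Conversely, suppose that $E=f_*\mathcal A_P$ is essentially finite, of rank $r$. Let $t$ lie in the dense open set where $\mathcal A_P$ satisfies base change. Then $r=[G:H_t]$, and $f^*E\to\mathcal A_P$ is injective at the points of $X_t$. This morphism of essentially finite bundles identifies $f^*E$ with a subrepresentation of $k[G]$ on which $K$ acts trivially. Hence $[G:H_t]\le[G:K]$, so $H_t=K$. ∎

**Proof of Theorem A(1).** Exactness at every point implies generic exactness. So does exactness at one point when $S$ is irreducible. By Lemma 4.1, it remains to show that a generically exact $f$ is exact at every point $s$.

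Suppose that $H_s\ne K$ for some saturated $P$. Put $V=\mathcal A_P$ and $E=f_*V$. Then

$$\operatorname{rk}E=[G:K]<[G:H_s]=h^0(X_s,V).\tag{4.1}$$

We use this jump to construct another essentially finite bundle, whose direct image is not essentially finite.

There is a torsion-free coherent sheaf $J\supset\mathcal O_S$ with $J/\mathcal O_S\cong k(s)$. Indeed, choose a nonzerodivisor $a\in\mathfrak m_s$. Choose $b\in\mathcal O_{S,s}$ representing a nonzero socle element of the Artinian ring $\mathcal O_{S,s}/(a)$. Then adjoin $b/a$ to $\mathcal O_S$ at $s$.

By flatness we have an exact sequence

$$0\to V\to V\otimes f^*J\to V|_{X_s}\to0.\tag{4.2}$$

By Lemma 4.1, its direct image sequence is

$$0\to E\to E\otimes J\to H^0(X_s,V)\xrightarrow{\ \partial\ }R^1f_*V,$$

where $H^0(X_s,V)$ is a skyscraper sheaf at $s$. The quotient $(E\otimes J)/E$ has length $\operatorname{rk}E$. So by (4.1) there is $v\in H^0(X_s,V)$ with $\partial v\neq0$. The annihilator of the section $\partial v$ is the ideal sheaf $\mathcal I_s$ of $s$.

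Let $c\in H^1(X,V)$ be the image of $v$ under the connecting map of (4.2) in global cohomology. It defines an extension

$$0\to V\to V'\to\mathcal O_X\to0.$$

By Lemma 2.1, $V'$ is essentially finite. The connecting map $\mathcal O_S\to R^1f_*V$ of this extension sends $1$ to $\partial v$. Hence the image of $f_*V'\to\mathcal O_S$ is $\mathcal I_s$.

But $f_*V'$ is essentially finite by Lemma 4.1, so $f_*V'\to\mathcal O_S$ has constant rank. This is a contradiction. ∎

**Lemma 4.2.** *Let $S$ be normal, and let $V$ be a vector bundle on $X$ that is essentially finite on every closed fibre. There is a smooth open $U\subset S$, with complement of codimension at least $2$, over which $f_*V$ is locally free and $f^*f_*V\to V$ is the inclusion of a subbundle.*

*Proof.* Locally write $f_*V=\ker(\mathcal E^0\to\mathcal E^1)$ as in §2. The quotient $\mathcal E^0/f_*V$ is torsion-free, hence locally free outside codimension $2$. On that locus $f_*V$ is a local direct summand of $\mathcal E^0$. So $f_*V\otimes k(t)\to H^0(X_t,V)$ is injective there. Since $H^0(X_t,V)\otimes\mathcal O_{X_t}$ is a subbundle of $V|_{X_t}$, the claim follows. ∎

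**Proof of Theorem A(2).** Let $d=\dim S$, $V=W_P$ and $E=f_*V$. Take $U$ as in Lemma 4.2, with Gauss map $\gamma$ on $P_U$.

Every complete irreducible curve $C\subset U$ is dominated by a complete curve in $P_U$. On the latter, $\det E^\vee$ is the pullback of the Plücker bundle. Hence $\deg E|_C\le0$.

Let $t,t'\in U$. Intersect $d-1$ general hypersurfaces of large degree through $t$ and $t'$. The result is a complete curve $Z\subset U$; for $d=1$ it is $S$. It is connected, because a linear section of codimension less than $d$ of an irreducible projective $d$-fold is connected [Jo, Théorème 7.1]. A positive multiple of $\deg E$ is a linear combination, with positive coefficients, of the degrees of $E$ on the components of $Z$. Thus $\deg E\le0$.

Now suppose that $P$ is saturated, $V=\mathcal A_P$ and $\deg E=0$. Then $E$ has degree zero on each component of $Z$. So $\gamma$ contracts every curve in the proper scheme $P_Z$, and maps each connected component of $P_Z$ to a single point. Since $X_Z$ is connected, $G(k)$ permutes these components transitively. As $t$ and $t'$ were arbitrary, $\gamma(P_U(k))$ is one $G(k)$-orbit.

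Over the dense open subset of $U$ where base change holds, $\gamma(q)=k[G]^{H_q}$. A subgroup $H$ is determined by $k[G]^H$, since it is the fibre of $G\to\operatorname{Spec}k[G]^H$ through the identity. So the groups $H_t$ are all conjugate on this open set. By Proposition 3.2(a), they equal $K$.

If $\deg f_*\mathcal A_P=0$ for every saturated $P$, it follows that $f$ is generically exact, and Lemma 4.1 gives (EF). The converse holds because essentially finite bundles have torsion determinant. ∎

**Proof of Theorem A(3).** Let $S$ be the blow-up of $\mathbb P^2$ at a point, with exceptional curve $D$. Put $L=\mathcal O(D)$. Then $H^0(S,L)=k\sigma$, where $\sigma$ vanishes exactly on $D$.

The bundle $\widetilde X=\mathbb P(\mathcal O\oplus L)$ has a section with conormal bundle $L$. The first infinitesimal neighbourhood of this section is $\operatorname{Spec}_S(\mathcal O_S\oplus L)$. Let $X$ have the same underlying space as $\widetilde X$. Let $\mathcal O_X$ consist of the functions whose restriction to this neighbourhood lies in $\mathcal O_S$.

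Locally on $S$, the scheme $X$ is the product of $S$ with a cuspidal cubic. So $f:X\to S$ is a fibration. Write $\nu:\widetilde X\to X$ for the normalization and $i:S\to X$ for the section of cusps, which factors through $\nu$. There is an exact sequence of $S$-flat sheaves

$$0\to\mathcal O_X\to\nu_*\mathcal O_{\widetilde X}\to i_*L\to0.\tag{4.3}$$

Let $V$ be essentially finite of rank $n$ on $X$. Smooth projective rational varieties have trivial $\pi$ [N1, p. 93]. So $\nu^*V$ and $i^*V$ are trivial. Tensoring (4.3) with $V$ gives a constant matrix $a\in M_n(k)$ such that

$$f_*V=\ker\big(\sigma a:\mathcal O_S^n\to L^{\oplus n}\big),\qquad h^0(X_t,V)=\dim\ker(\sigma(t)a).$$

Thus $f_*V$ is always trivial, and base change holds off $D$. So (EF) holds. By Lemma 4.1, (2.1) and (2.2), $f$ is exact at every point off $D$.

By (4.3), $H^1(X,\mathcal O_X)\ne0$. A nonsplit extension $V$ of $\mathcal O_X$ by itself is essentially finite and has $h^0(X,V)=1$. Its matrix $a$ is therefore nonzero, and $h^0(X_t,V)$ jumps along $D$. So $f$ is exact at no point of $D$. ∎

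**Proof of Theorem E(1).** Necessity follows from Lemma 4.1.

The degree condition is inherited by every $f_T$. For sufficiency it is therefore enough to show that $f$ itself is exact at every point. Let $P$ be saturated, and let $C\to S$ be a morphism from a smooth connected projective curve. By Theorem A, $f_C$ is exact at every point. Apply this to a saturated reduction of $P|_{X_C}$. It shows that the groups $H_t$, for $t$ in the image of $C$, are all conjugate.

Any two points of $S$ are joined by a chain of such curves. So Proposition 3.2(b) gives $H_t=K$ for all $t$. ∎

## 5. Frobenius split fibres and the counterexample

A scheme $Y$ is *Frobenius split* if $\mathcal O_Y\to F_*\mathcal O_Y$ splits $\mathcal O_Y$-linearly. By the projection formula, $F^{e*}:H^1(Y,V)\to H^1(Y,F^{e*}V)$ is then injective for every vector bundle $V$. Finite étale covers of such a scheme are Frobenius split. Ordinary abelian varieties are Frobenius split [MSr, Lemma 1.1].

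**Proposition 5.1.** *Let $f$ be any fibration. If $X_s$ is Frobenius split, every essentially finite bundle $V$ on $X$ satisfies base change at $s$.*

*Proof.* If $h^0(X_t,V)$ is not constant near $s$, then it jumps at $s$ along some irreducible curve through $s$. After normalizing and shrinking this curve, we may assume that $S$ is a smooth affine curve on which $s$ is cut out by a function $\tau$.

Write $V=W_P$ with $P$ saturated. Choose $e$ such that $G^0$ acts trivially on $W^{(e)}$. Put $m=p^e$ and $V'=F^{e*}V$. By (2.1) and (2.3), $h^0(X_t,V')$ is constant. Hence every section of $V'/\tau^nV'$ lifts to $V'$, for all $n$.

Let $v$ be a section of $V/\tau^nV$, with $n\geq 1$. Choose local lifts $v_i$, and write $v_i-v_j=\tau^nc_{ij}$. The class $c\in H^1(X_s,V)$ of $(c_{ij})$ is the obstruction to lifting $v$ modulo $\tau^{n+1}$. We have

$$F^{e*}v_i-F^{e*}v_j=\tau^{mn}F^{e*}c_{ij}.$$

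So $F^{e*}c$ is the obstruction to lifting a section of $V'/\tau^{mn}V'$ modulo $\tau^{mn+1}$. It therefore vanishes. Since $X_s$ is Frobenius split, $c=0$.

Thus every section of $V|_{X_s}$ lifts compatibly to all orders. By the theorem on formal functions, $f_*V\otimes k(s)\to H^0(X_s,V)$ is surjective. ∎

**Proof of Theorem E(2).** By Theorem E(1), Theorem A(2) and Lemma 4.1, it suffices to prove that $\deg f_*\mathcal A_P=0$ when $S$ is a smooth projective curve and $P$ is saturated.

Let $X'=P/G^0$, and let $X'\xrightarrow{f'}S'\xrightarrow{g}S$ be the Stein factorization. The map $g$ is finite étale [SGA1, X.1.2], and $f'$ is a fibration with Frobenius split closed fibres. View $P$ as a $G^0$-torsor on $X'$. Let $V$ be the bundle on $X'$ associated with $W=k[G^0]$. Then $f_*\mathcal A_P=g_*f'_*V$. By Riemann–Roch, $g_*$ preserves degrees, because $g$ is étale.

Let $H\subset G^0$ be the monodromy group of $P$ on a closed fibre $Y$ of $f'$. A short exact sequence of $H$-modules splits after a high Frobenius twist, because $H$ then acts trivially. Since $Y$ is Frobenius split, the associated sequence of bundles on $Y$ already splits. By full faithfulness, so does the sequence of $H$-modules.

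Thus all $H$-modules are semisimple, and the pairing $W^H\times(W^\vee)^H\to k$ is perfect. By Proposition 5.1, the bundles $f'_*V$ and $f'_*(V^\vee)$ are therefore dual to each other. Both have degree at most zero by Theorem A(2). So both have degree zero. ∎

The construction in part (a) of the next lemma is taken from [EHV, §2].

**Lemma 5.2.** *Let $S$ be a smooth projective curve, and let $f$ be an abelian scheme or a smooth family of curves. Put $B=\operatorname{Pic}^0_{X/S}$.*

- *(a) If the $p$-rank is not constant, then after a finite cover of $S$ there is a line bundle $L$ on $X$ with $L^{\otimes p}\cong\mathcal O_X$ and with $h^0(X_t,L)$ nonconstant.*
- *(b) If the $p$-rank is constant, every nonzero torsion section of $B$ is nonzero on every fibre.*

*Proof.* After a finite cover, $f$ has a section, and every geometric generic point of $B[p]$ extends to a section over $S$. Since $B[p]$ is finite and flat over $S$, these sections cover it. So $B[p](S)\to B_t[p](k)$ is surjective for every $t$. It is bijective for all but finitely many $t$. Hence the $p$-rank is constant if and only if all these maps are injective.

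For (a), take a nonzero element in the kernel of one of them. Represent it by a line bundle $L$ rigidified along the section of $f$. Then $L^{\otimes p}\cong\mathcal O_X$. The bundle $L$ is trivial on one fibre and has no sections on the general fibre.

For (b), pass to a multiple of the section that has prime order $\ell$. The case $\ell=p$ was just treated. For $\ell\neq p$, the scheme $B[\ell]$ is finite étale over $S$. ∎

**Proof of Theorem B.** Consider the moduli space of principally polarized abelian surfaces over $k$ with full level $n$ structure, where $n\ge3$ is prime to $p$. Choose a nonordinary point $z$, for instance a product of supersingular elliptic curves. Let $M$ be the component containing $z$.

The variety $M$ has dimension $3$. Its minimal compactification is projective, with boundary of dimension $1$ [FC, Ch. V, §2]. Its ordinary locus is open and dense [NO]. So two general hypersurfaces of large degree through $z$ cut out a curve which misses the boundary and has only finitely many nonordinary points.

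Normalize a component of this curve through $z$, and pull back the universal family. This gives an abelian scheme $f:X\to S$ over a smooth projective curve. It is generically ordinary and has nonconstant $p$-rank.

Replace $S$ by the finite cover of Lemma 5.2(a). The bundle $L$ is essentially finite and $h^0(X_t,L)$ is not constant. So exactness fails at some point. By Theorem A(1), it fails at every point. On the other hand, by Proposition 5.1, every essentially finite bundle satisfies base change over the whole ordinary locus. ∎

## 6. Abelian schemes and families of curves

We use two remarks repeatedly. If $f$ is stably exact, then after any proper base change $h^0(X_t,V)$ is constant for all essentially finite $V$. Over a smooth projective curve, the vanishing of $\deg f_*V$ can be checked after a finite cover, by flat base change.

**Proof of Theorem E(3).** Put $R=R^1f_*\mathcal O_X$. It is locally free and commutes with base change.

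*Necessity.* If the $p$-rank is not constant, it is nonconstant along some complete curve. Lemma 5.2(a) then contradicts stable exactness.

Suppose that $R^\vee$ is not nef. After pulling back to a smooth projective curve, $R$ has a line subbundle of positive degree. Pull back further by a high power of the relative Frobenius, which does not change the genus. By Riemann–Roch, this line bundle then has a nonzero section, and the section has a zero.

By the Leray spectral sequence, the section comes from a class in $H^1(X,\mathcal O_X)$. The corresponding extension $V$ of $\mathcal O_X$ by itself is essentially finite. We have $h^0(X_t,V)=2$ at the zeros of the section, and $h^0(X_t,V)=1$ elsewhere. So $f$ is not stably exact.

*Sufficiency.* The hypotheses are preserved by base change. By Theorem E(1), we may assume that $S$ is a smooth projective curve. We must show that $\deg f_*V=0$ for $V$ essentially finite.

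Call a bundle $Q$ on $X$ *admissible* if it is essentially finite on all geometric fibres, including the generic one. By Lemma 4.2, $f^*f_*Q$ is then a subbundle of $Q$. The quotient is again admissible.

*Step 1: reduction to the unipotent part.* The group scheme $\pi$ of an abelian variety is commutative [N2]. So a nonzero admissible $Q$ contains a torsion line bundle on the geometric generic fibre. After a finite cover, this line bundle comes from a torsion section of $B=\operatorname{Pic}^0_{X/S}$. Represent the section by a torsion line bundle $L$ on $X$, rigidified along the zero section $\epsilon$. Then $L\otimes f^*f_*(Q\otimes L^{-1})$ is a nonzero subbundle of $Q$ with admissible quotient.

By induction, after a finite cover, $V$ has a filtration with quotients $L_i\otimes f^*E_i$. Here the $L_i$ are torsion sections of $B$ and the $E_i$ are vector bundles on $S$.

If $L_i\not\cong L_j$, then $L_i\otimes L_j^{-1}$ is nontrivial on every fibre, by Lemma 5.2(b). A nontrivial element of $\operatorname{Pic}^0$ of an abelian variety has no cohomology [Mu, §8]. Hence $Rf_*(L_i\otimes L_j^{-1})=0$, and all Ext groups between the corresponding graded pieces vanish.

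It follows that $V=Q_0\oplus V'$, where $Q_0$ is an iterated extension of bundles pulled back from $S$, and $f_*V'=0$. The direct summand $Q_0$ is essentially finite.

*Step 2: the degree computation.* Define inductively

$$M_j=f_*Q_j,\qquad Q_{j+1}=Q_j/f^*M_j.$$

Each $Q_j$ is admissible. On the geometric generic fibre it corresponds to a quotient of a unipotent representation. So $M_j\ne0$ unless $Q_j=0$, and the process terminates. Restricting to the zero section gives

$$\sum_j\deg M_j=\deg\epsilon^*Q_0=0.\tag{6.1}$$

Apply $f_*$ to $0\to f^*M_j\to Q_j\to Q_{j+1}\to0$. The map $f_*f^*M_j\to f_*Q_j$ is an isomorphism. So the connecting map $M_{j+1}\to M_j\otimes R$ is injective. Also $M_0\subset\epsilon^*Q_0$. Therefore

$$M_j\subset\epsilon^*Q_0\otimes R^{\otimes j}.$$

The bundle on the right has nef dual, because essentially finite bundles are nef and tensor products of nef bundles are nef [Ba]. Hence $\deg M_j\le0$ for all $j$. By (6.1), all these degrees vanish. In particular $\deg f_*V=\deg M_0=0$. ∎

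**Proof of Theorem E(4).** Suppose that all closed fibres are isomorphic to a curve $Y$. By Theorem E(1), it suffices to show that $\deg f_*V=0$ when $S$ is a smooth projective curve and $V$ is essentially finite. The scheme $\operatorname{Isom}_S(Y\times S,X)$ is finite over $S$ [DM, Theorem 1.11] and surjects onto $S$. So after a finite cover we have $X=Y\times S$. Then $f$ is exact by [MSu], and $\deg f_*V=0$ by Lemma 4.1.

Conversely, suppose that two closed fibres are not isomorphic. After a base change, $S$ is a smooth projective curve and $f$ is not isotrivial. We use a theorem of Saïdi [Sa, Theorem 6.6]: for such a family, after a finite étale cover of $S$, there is a finite étale cover $u:X'\to X$ such that the fibres of $X'\to S$ have nonconstant $p$-rank. After a further cover of $S$ and passage to a component, we may assume that these fibres are connected.

By Lemma 5.2(a), after one more finite cover there is a line bundle $L$ on $X'$ with $L^{\otimes p}\cong\mathcal O_{X'}$ and $h^0(X'_t,L)$ nonconstant. Since $u$ is étale,

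$$F^*u_*L\cong u_*F^*L\cong u_*\mathcal O_{X'}.$$

So $u_*L$ is essentially finite by Lemma 2.1. But $h^0(X_t,u_*L)=h^0(X'_t,L)$ is not constant. Hence $f$ is not stably exact. ∎
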